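# A short proof of the Ω(α²kn) communication bound for approximate matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Radunović, Vojnović and Zhang proved that finding an α-approximate maximum matching in an n-vertex graph distributed over k sites requires Ω(α²kn) bits of communication. We give a short, self-contained proof for the full range of parameters. It applies one elementary inequality to each edge of a random graph and sums the results by the chain rule. It uses no set-disjointness bound, Hellinger distance, error amplification or concentration inequality.

## 1. Introduction

### The theorem

As in [7], message passing is formalized by the *coordinator model*. The edges of a graph $G$ are partitioned among $k$ sites, and a coordinator with no input must report the answer. At each step the coordinator, based on what it has seen, either halts with an output, sends a bit to a site of its choice, or requests a bit from a site of its choice. A site sees only its own input and its own conversation with the coordinator. All parties share random coins. The *cost* is the worst-case total number of bits exchanged.

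Let $\mathrm{opt}(G)$ be the size of a maximum matching. In a *left vertex partition* of a bipartite graph, each left vertex belongs to one site, which holds all edges at that vertex.

**Theorem.** *Let $n\ge2$, $1\le k\le n$ and $0<\alpha\le1$. Suppose that on every $n$-vertex bipartite graph $G$ with a left vertex partition, a protocol of cost $C$ outputs, with probability at least $3/4$, a matching of $G$ of size at least $\alpha\cdot\mathrm{opt}(G)$. Then*
$$C\ge 2^{-21}\alpha^2kn.$$

This is the main theorem of [7], with an explicit, unoptimized constant. It also covers the variant in which a designated one of $k\ge2$ sites reports the answer: give that site no edges, merge it with the coordinator, and use the theorem for $k-1$ sites.

### Previous proofs

Huang, Radunović, Vojnović and Zhang [7] proved the theorem and showed that, for $\alpha\le1/2$, it is tight up to a logarithmic factor and trivial additive terms. Theirs is the only proof of the full statement that I know. Dobzinski, Nisan and Oren [5] gave a simpler proof for a special case: simultaneous one-round protocols with one left vertex per site. Their proof invokes Razborov's lower bound for set disjointness.

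The proof in [7] has three layers: an information lower bound for AND, a direct-sum theorem for disjointness, and a randomized reduction from disjointness to matching with a second direct sum.

### What is new

The contribution is the proof, which rests on two changes.

1. **An exact identity replaces the analysis of AND.** The two relevant mutual informations each contain a relative-entropy term, and these terms add up to a single relative entropy. The inequality $\ln z\ge1-1/z$ then gives a bound that is linear in the success probability (Section 2).
2. **The hard graph has independent right vertices.** No coordinate is planted or resampled. Information and matching size are measured under the same distribution, and only expectations are needed.

| Task | Proof in [7] (arXiv version, §3) | This proof |
|---|---|---|
| One-bit bound | Hellinger distance, concavity, cut-and-paste, triangle inequalities, total variation | Identity (1) |
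| Linear dependence on success probability | Two-sided bound, then repetition | $\ln z\ge1-1/z$ |
| From bits to graphs | Two embeddings, two direct sums, a change of distribution, a symmetry argument | Chain rule |
| Existence of a large matching | Hoeffding, Chebyshev, a balls-into-bins variance bound | Expected number of isolated edges |

Several ideas are borrowed. Hiding useful edges among many edges to a few popular vertices is the idea of [7]. Viewing one site against all the others appears in [8, 3, 7]. The product form of transcript probabilities is standard [1]. Conditioning on a prefix of one input and a suffix of the other is a standard direct-sum device; see [2] and the treatment of disjointness in [9].

Identity (1) is related to an identity of Gronemeier [6], who splits the relative entropy between the transcripts on the all-zero and all-one inputs into one term per player. His terms are not bounded by mutual information, which forces a truncation and a case analysis. We replace the all-one input by a mixture of inputs, and this difficulty disappears.

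### Facts used

Information is measured with natural logarithms, and $D(P\|Q)=\sum_{t:P(t)>0}P(t)\ln\frac{P(t)}{Q(t)}$. We use only these textbook facts [4]:

- Mutual information is nonnegative, obeys the chain rule, and satisfies $I(X;T\mid Y)\le H(T)$.
- $I(X;T\mid Y)=\sum_{x,y}\Pr[X=x,Y=y]\,D(P_{T\mid X=x,Y=y}\,\|\,P_{T\mid Y=y})$, and every term is nonnegative.
- $H(T)$ is at most the expected length of any prefix-free binary encoding of $T$.

## 2. An inequality for two bits

**Lemma.** *Let $X,Y$ be random bits that take all four pairs of values with positive probability. Let $T$ be a finitely valued random variable with*
$$\Pr[T=t\mid X=x,Y=y]=a_x(t)\,b_y(t)$$
*for some nonnegative functions $a_0,a_1,b_0,b_1$. Let $F$ be an event determined by $T$ that never occurs when $X=Y=0$. Then*
$$I(X;T\mid Y)+I(Y;T\mid X)\ \ge\ \mu\lambda\rho\,\Pr[F\mid X=Y=1],$$
*where $\mu=\Pr[X=Y=0]$, $\lambda=\Pr[X=1\mid Y=0]$ and $\rho=\Pr[Y=1\mid X=0]$.*

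*Proof.* Put $a=(1-\lambda)a_0+\lambda a_1$ and $b=(1-\rho)b_0+\rho b_1$. The law of $T$ given $Y=0$ is $ab_0$, and its law given $X=0$ is $a_0b$. Let $P=a_0b_0$ and $Q=ab$. Then $Q$ is a probability distribution, since it is a mixture of the four distributions $a_xb_y$. The weight of $a_1b_1$ in this mixture is $\lambda\rho$.

Keep only the term $x=y=0$ in each of the two mutual informations. Their sum is then at least $\mu$ times
$$D(a_0b_0\|ab_0)+D(a_0b_0\|a_0b)=\mathbb E_P\Big[\ln\frac{a_0}{a}+\ln\frac{b_0}{b}\Big]=D(P\|Q).\tag{1}$$
Since $\ln z\ge1-1/z$ and $P(F)=0$,
$$D(P\|Q)\ \ge\sum_{t:P(t)>0}\big(P(t)-Q(t)\big)\ \ge\ Q(F)\ \ge\ \lambda\rho\,\Pr[F\mid X=Y=1].\qquad\square$$

## 3. Proof of the theorem

**Normalization.** Use only $k'=\min(k,\lfloor n/2\rfloor)\ge k/3$ of the sites. The others get no edges and are simulated by the coordinator. Let $N\ge n/4$ be the largest multiple of $k'$ that is at most $n/2$. Use $N$ left vertices, $N/k'$ per site, and right vertices $1,\dots,N$. All other vertices stay isolated. From now on we write $k$ for $k'$. Since $3\cdot4\cdot19<2^8$, it suffices to prove
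$$19\,C\ \ge\ 2^{-13}\alpha^2kN.\tag{2}$$

We may assume that the output $L$, even when wrong, is a set of at most $s=\lceil\alpha N\rceil$ vertex-disjoint left–right pairs. Indeed, the coordinator can replace a malformed output by $\emptyset$ and truncate a long one. Then $M=L\cap E(G)$ is always a matching of $G$.

### Step 1. The random graph

Start from a *host graph* consisting of $N/k$ disjoint copies of $K_{k,k}$, in which every site owns one left vertex of each copy. For each site $i$ and right vertex $v$, exactly one host edge $e_{iv}$ joins $v$ to a vertex of site $i$. Set
$$p=\frac{\alpha}{64},\qquad \varepsilon=\frac1{4k}.$$
Generate $G$ by doing the following independently for each right vertex $v$:

- With probability $p$, call $v$ a *hub*, and keep each host edge at $v$ independently with probability $1/2$.
- Otherwise, keep each host edge at $v$ independently with probability $\varepsilon$, and call the kept edges *rare*.

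Let $X_{iv}$ indicate that $e_{iv}$ is kept. Let $Y_v=0$ if $v$ is a hub and $Y_v=1$ otherwise. Thus $e_{iv}$ is rare exactly when $X_{iv}=Y_v=1$.

Each of the $kN$ host edges is rare with probability $(1-p)\varepsilon\ge1/(8k)$. Given this, each of the $2(k-1)$ host edges touching it is rare with probability at most $\varepsilon$, so with probability at least $1/2$ none of them is. The rare edges that touch no other rare edge form a matching. Hence $\mathbb E\,\mathrm{opt}(G)\ge N/16$.

The protocol succeeds with probability at least $3/4$ on every graph, so $\mathbb E|M|\ge\frac34\alpha N/16=3pN$. Fix its coins so that this inequality still holds. The matching $M$ has at most one edge per hub, and the expected number of hubs is $pN$. Therefore
$$\sum_{i,v}\Pr[e_{iv}\text{ is rare and in }M]\ \ge\ 2pN.\tag{3}$$

### Step 2. Each rare edge in the matching costs information

Define the *record* $\Pi_i$ of site $i$ to be its conversation with the coordinator, followed by the list of pairs $(v,X_{iv})$ for which $e_{iv}\in L$, in increasing order of $v$. The record determines which edges of site $i$ are in $M$.

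Fix $i$. Write $\Pi=\Pi_i$, $X_v=X_{iv}$ and $Z_v=(X_{jv})_{j\ne i}$, and let $X,Y,Z$ be the corresponding vectors indexed by $v$. So $X$ is the input of site $i$, and $Z$ is the input of the other sites. The triples $(X_v,Y_v,Z_v)$ are independent of each other, and $X_v$ is independent of $Z_v$ given $Y_v$.

For each record $\pi$, the event $\Pi=\pi$ is a rectangle $\{X\in A_\pi,\ Z\in B_\pi\}$. Here $A_\pi$ consists of the inputs on which site $i$ would give the replies and list bits shown in $\pi$. The set $B_\pi$ consists of the inputs of the other sites on which the coordinator, given those replies, would conduct the conversation and select the vertices shown in $\pi$.

Now fix $v$, and put
$$W=(X_{<v},Y_{>v}),\qquad T_v=(\Pi,W).$$
Condition on $W=w$, $X_v=x$ and $Y_v=y$. The triples remain independent. Within each triple, $X_u$ and $Z_u$ are now independent, because $X_u$ is fixed if $u\le v$ and $Y_u$ is fixed if $u>v$. So $X$ and $Z$ are conditionally independent. Moreover, the conditional law of $X$ does not depend on $y$, and that of $Z$ does not depend on $x$. As $W$ is independent of $(X_v,Y_v)$, we get
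$$\Pr[T_v=(\pi,w)\mid X_v=x,Y_v=y]=\underbrace{\Pr[W=w]\Pr[X\in A_\pi\mid w,x]}_{a_x(\pi,w)}\cdot\underbrace{\Pr[Z\in B_\pi\mid w,y]}_{b_y(\pi,w)}.$$

The event $F=\{e_{iv}\in M\}$ is determined by $T_v$ and never occurs when $X_v=0$. So the Lemma applies to $(X_v,Y_v,T_v)$, with
$$\mu=\frac p2,\qquad\lambda=\frac12,\qquad\rho=\frac{(1-p)(1-\varepsilon)}{(1-p)(1-\varepsilon)+p/2}\ge\frac12 .$$
Since $\mu\lambda\rho\ge p/8$ and $\Pr[X_v=Y_v=1]\le1/(4k)$, it gives
$$\Pr[e_{iv}\text{ is rare and in }M]\ \le\ \frac{2}{pk}\Big(I(X_v;T_v\mid Y_v)+I(Y_v;T_v\mid X_v)\Big).\tag{4}$$

### Step 3. Summing over the edges

The pairs $(X_u,Y_u)$ are independent of each other, so
$$I(X_v;T_v\mid Y_v)\le I(X_v;\Pi,X_{<v},Y_{\ne v}\mid Y_v)=I(X_v;\Pi\mid X_{<v},Y).$$
Symmetrically, $I(Y_v;T_v\mid X_v)\le I(Y_v;\Pi\mid Y_{>v},X)$. By the chain rule, the bracket in (4) therefore sums over $v$ to at most
$$I(X;\Pi\mid Y)+I(Y;\Pi\mid X)\le2H(\Pi).$$
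Summing over $i$ as well and using (3) gives $2pN\le\frac4{pk}\sum_iH(\Pi_i)$. That is,
$$\sum_iH(\Pi_i)\ \ge\ \tfrac12p^2kN=2^{-13}\alpha^2kN.\tag{5}$$

### Step 4. The records are short

It remains to show that $\sum_iH(\Pi_i)\le19C$. Encode each bit of a conversation by three bits: a continuation flag, its direction and its value. Encode each list entry by at most $\log_2N+3$ bits: a continuation flag, the name of $v$, and $X_{iv}$. End the conversation and the list with one stop bit each. This encoding of a record is prefix-free, so
$$\sum_iH(\Pi_i)\ \le\ 3C+2k+s\log_2N+3s.\tag{6}$$
Two simple observations about the original randomized protocol bound the extra terms.

*First, $k\le2C$, and in particular $C\ge1$.* Compare the empty graph with a graph whose only edge is held by site $i$. With probability at least $1/2$ over the coins, the protocol is correct on both. Its two outputs then differ, so the run on the empty graph must contact site $i$. That run therefore contacts at least $k/2$ sites in expectation.

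*Second, $s\log_2N\le3C$.* Some setting of the coins succeeds on at least $3/4$ of the $N!$ inputs that are perfect matchings between the two sides. With these coins there are at most $2^C$ outputs. A successful output has $s$ edges, so it lies in $(N-s)!$ perfect matchings. Hence
$$\tfrac43\,2^C\ \ge\ \frac{N!}{(N-s)!}\ \ge\ (N!)^{s/N}\ \ge\ N^{s/2},$$
which gives $s\log_2N\le2C+1\le3C$. Also $s\le3C$: this follows if $N\ge2$, and $s=1$ if $N=1$.

So the right side of (6) is at most $(3+4+3+9)C=19C$. Together with (5), this proves (2) and the theorem. $\blacksquare$
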